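\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\title{Sharp existence criteria for forced waves of Keller-Segel models\\
in shifting environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the existence of forced waves for the chemoattraction system
\[
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(r(x-ct)-bu),& x\in\R,\\
0=v_{xx}-\nu v+\mu u,& x\in\R,
\end{cases}
\]
with arbitrary positive constants $\chi,b,\nu,\mu$. Let $r^*=\sup r>0$.
When $r(-\infty)<0<r(\infty)=r^*$, we prove that a forced wave exists if and only if
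$c>-2\sqrt{r^*}$, however strong the chemotaxis is. The wave can be chosen to connect
$(\frac{r^*}{b},\frac{\mu r^*}{\nu b})$ and $(0,0)$ if
$\chi\mu\le b\max\{1,4\sqrt{\nu/r^*}\}$ or if $c$ is large.
When $r(\pm\infty)<0$, we prove that a forced wave exists for every $\chi$ if the generalized
principal eigenvalue $\lambda_\infty$ of $\partial_{xx}+c\partial_x+r$ is positive, and that
$\lambda_\infty>0$ is also necessary if $b\ge\frac9{16}\chi\mu$.
These results contain the existence and nonexistence conjectures made by Shen and Xue for
$b>\chi\mu$. We also show that strong chemotaxis can produce forced waves with no limit in the
favorable habitat, and forced waves with $\lambda_\infty<0$.
\end{abstract}

\section{Introduction}

The subject of this paper is the parabolic-elliptic Keller-Segel system
\begin{equation}\label{KS}
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(r(x-ct)-bu),& x\in\R,\\
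0=v_{xx}-\nu v+\mu u,& x\in\R,
\end{cases}
\end{equation}
where $\chi,b,\nu,\mu>0$ and $c\in\R$. A population with density $u$ emits, at rate $\mu$, a signal
$v$ which decays at rate $\nu$, and it moves up the gradient of this signal with sensitivity $\chi$.
Its growth is logistic, with an intrinsic rate $r$ that travels at the prescribed speed $c$.
The function $r$ is bounded and globally H\"older continuous, and has limits $r(\pm\infty)$.
Following Shen and Xue \cite{ShXu2}, we distinguish two types of habitat.

\medskip
\noindent{\bf Case 1.} {\it A favorable half-line: $r(-\infty)<0<r(\infty)$ and
$r(-\infty)\le r\le r(\infty)$.}

\medskip
\noindent{\bf Case 2.} {\it A bounded favorable region: $r(\pm\infty)<0<\sup r$ and
$r\ge\min\{r(-\infty),r(\infty)\}$.}

\medskip
A {\it forced wave solution} of \eqref{KS} is a positive bounded classical solution of the form
$(u,v)=(\phi(x-ct),\psi(x-ct))$. Thus
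\begin{equation}\label{wave}
\begin{cases}
\phi''+c\phi'-\chi(\phi\psi')'+\phi(r(x)-b\phi)=0,& x\in\R,\\
\psi''-\nu\psi+\mu\phi=0,& x\in\R.
\end{cases}
\end{equation}
The wave {\it connects} $(u_+,v_+)$ and $(u_-,v_-)$ if $(\phi,\psi)(\pm\infty)=(u_\pm,v_\pm)$.
We write
\[
r^*=\sup_{\R}r,\qquad c^*=2\sqrt{r^*},\qquad u^*=\frac{r^*}{b},\qquad v^*=\frac\mu\nu u^*.
\]
We denote by $\lambda_L(r,c)$ the principal eigenvalue of $z''+cz'+rz=\lambda z$ on $(-L,L)$ with
$z(\pm L)=0$. It increases with $L$, and its limit is denoted by $\lambda_\infty(r,c)$.

For $\chi=0$ the problem is scalar and well understood. In Case 1, Hu and Zou \cite{HuZo}
found a monotone forced wave for every $c>0$ when $r$ is monotone. The role of the threshold
$-c^*$ and the multiplicity of waves were clarified by Fang, Lou and Wu \cite{FaLoWu} and by
Berestycki and Fang \cite{BeFa}. In Case 2, Berestycki, Diekmann, Nagelkerke and Zegeling
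\cite{BDNZ} proved that a forced wave exists exactly when $\lambda_\infty(r,c)>0$.

For $\chi>0$ and constant $r$, traveling waves were studied in \cite{NPR,SaSh2,SaShXu}, among
others. Two conditions recur in this literature. The condition $b>\chi\mu$ gives an upper bound
for $u$ by the maximum principle. The condition $b>2\chi\mu$ makes $(u^*,v^*)$ globally attracting
\cite{TeWi,SaSh1}; it is used to identify the state behind the front, also in the recent work
\cite{Sh}. Henderson and Rezek \cite{HeRe} constructed, for every $\chi>0$, a traveling wave with
some speed $c\ge c^*$ which stays away from zero behind the front but may oscillate there.

For \eqref{KS} itself, Shen and Xue \cite{ShXu1} studied persistence, extinction and spreading,
assuming
\begin{equation}\label{old-damping}
b>\chi\mu,\qquad
b\ge\Big(1+\frac12\frac{(\sqrt{r^*}-\sqrt\nu)_+}{\sqrt{r^*}+\sqrt\nu}\Big)\chi\mu .
\end{equation}
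In \cite[Theorem 1.1]{ShXu2} they obtained, in Case 1, a forced wave connecting $(u^*,v^*)$ and
$(0,0)$ when
\begin{equation}\label{old}
b>2\chi\mu,\qquad
c>\frac{\chi\mu r^*}{2\sqrt\nu(b-\chi\mu)}-2\sqrt{\frac{r^*(b-2\chi\mu)}{b-\chi\mu}} .
\end{equation}
In \cite[Theorem 1.2]{ShXu2} they obtained a forced wave in Case 2 when $\lambda_\infty(r,c)>0$,
$b\ge\frac32\chi\mu$, and $\chi$ is sufficiently small. Their simulations led them to the following
conjectures for $b>\chi\mu$.
\begin{itemize}
\item In Case 1, a forced wave connecting $(u^*,v^*)$ and $(0,0)$ exists if $c>-c^*$ and does not
exist if $c<-c^*$.
\item In Case 2, a forced wave connecting $(0,0)$ and $(0,0)$ exists if $\lambda_\infty(r,c)>0$ and
does not exist if $|c|>c^*$.
\end{itemize}

The closest later works known to us treat time-periodic environments. Xue and Zhao \cite{XuZh}
consider the analogue of Case 1 with monotone $r$. Their existence condition reduces to \eqref{old}
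for \eqref{KS}, and they prove nonexistence for $c<-c^*$ under \eqref{old-damping}. Vo \cite{Vo}
continues the scalar wave of Case 1 to sufficiently small $\chi$, locally uniformly in $c>-c^*$,
for smooth monotone $r$ with exponential tails. In Case 2 he proves extinction when
$\lambda_\infty<0$, assuming $b>\chi\mu$ and a bound on the logarithmic slope of the eigenfunction.

Our aim is to prove the two conjectures above and to show that the existence of forced waves
requires no relation at all between $b$ and $\chi$.

\subsection{Statement of the main results}

Lemma \ref{bound} below provides a constant $M(r^*)$, depending only on $r^*,\chi,b,\mu,\nu$, such
that $\phi\le M(r^*)$ for every forced wave of every speed. Put $c_1=\chi\mu M(r^*)/\sqrt\nu$.
The next two hypotheses are used only in the second parts of Theorems \ref{thm1} and \ref{thm2}.

\medskip
\noindent{\bf (H1)} At least one of the following holds:
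\[
\text{(a) }\ \chi\mu\le b;\qquad
\text{(b) }\ \chi\mu\le 4b\sqrt{\nu/r^*};\qquad
\text{(c) }\ c>c_1 .
\]

\noindent{\bf (H2)}
$\displaystyle b\ge\Big[\frac12+\frac1{16}\Big(\frac{(|c|-\sqrt\nu)_+}{|c|+\sqrt\nu}\Big)^2\Big]\chi\mu$.

\medskip
Hypothesis {\bf (H2)} holds for all $c$ and $\nu$ if $b\ge\frac9{16}\chi\mu$.
In Case 1 we call a forced wave {\it front-like} if $\phi(-\infty)=\psi(-\infty)=0$ and
$\liminf_{x\to\infty}\phi(x)>0$.

\begin{tm}\label{thm1}
Let $r$ be as in {\bf Case 1}, and let $\chi,b,\mu,\nu>0$ be arbitrary.
\begin{itemize}
\item[(1)] If $c>-c^*$, then \eqref{KS} has a front-like forced wave. If $c\le-c^*$, then
\eqref{KS} has no forced wave.
\item[(2)] If {\bf (H1)} holds, then every front-like forced wave connects $(u^*,v^*)$ and $(0,0)$.
\end{itemize}
In particular, when $b\ge\chi\mu$, a forced wave connecting $(u^*,v^*)$ and $(0,0)$ exists if and
only if $c>-2\sqrt{r^*}$.
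\end{tm}

\begin{tm}\label{thm2}
Let $r$ be as in {\bf Case 2}, and let $\chi,b,\mu,\nu>0$ be arbitrary. Every forced wave connects
$(0,0)$ and $(0,0)$, and the following hold.
\begin{itemize}
\item[(1)] If $\lambda_\infty(r,c)>0$, then \eqref{KS} has a forced wave. If $|c|\ge c^*$, then it
has none.
\item[(2)] If {\bf (H2)} holds, then \eqref{KS} has a forced wave if and only if
$\lambda_\infty(r,c)>0$.
\end{itemize}
\end{tm}

Neither {\bf (H1)} nor {\bf (H2)} can be dropped.

\begin{tm}\label{thm3}
Let $\chi,b,\mu,\nu>0$.
\begin{itemize}
\item[(1)] Let $c=0$, and let $r^*>0$ satisfy $\chi\mu>b(1+\sqrt{\nu/r^*})^2$. There is $r$ as in
{\bf Case 1}, equal to $r^*$ for large $x$, for which \eqref{KS} has a front-like forced wave such
that $\phi$ has no limit at $\infty$.
\item[(2)] Let $b<\frac12\chi\mu$ and $c\in\R$. There is $r$ as in {\bf Case 2} with
$\lambda_\infty(r,c)<0$ for which \eqref{KS} has a forced wave.
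\end{itemize}
\end{tm}

\begin{rk}
\begin{itemize}
\item[(1)] Theorems \ref{thm1} and \ref{thm2} prove both conjectures. They also decide the critical
speeds and, under {\bf (H2)}, the critical case $\lambda_\infty=0$.

\item[(2)] By Theorem \ref{thm3}(1), the constants $1$ in (a) and $4$ in (b) cannot be increased in
Theorem \ref{thm1}(2): take $\nu/r^*$ small for the first and $\nu=r^*$ for the second.
By Theorem \ref{thm3}(2), {\bf (H2)} is optimal when $|c|\le\sqrt\nu$.

\item[(3)] The main new tool is Lemma \ref{linear}, a Liouville theorem for a linear system with
arbitrary drift. It identifies the limit at $\infty$ for $b\ge\chi\mu$ without any stability result
for $(u^*,v^*)$. Nonexistence comes from the sign of the chemotactic term against a convex weight
(Lemma \ref{nonexist}) and from a weighted cubic inequality (Lemma \ref{cubic}).

\item[(4)] Several ideas are borrowed. Freezing the signal and applying Schauder's theorem follows
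\cite{SaSh2,ShXu2}. Slowly varying weights were used to remove the smallness of $\chi$ in
\cite{HeRe}. The use of a Harnack inequality to make the drift small where $u$ is small comes from
\cite{HaHe,SaShXu}. The symmetrization in Lemma \ref{nonexist} is the one familiar from virial
identities for Keller-Segel systems. Case (b) of {\bf (H1)} adapts the entropy method used on bounded
domains (see \cite{HeZh}), and case (c) adapts the argument of Alfaro and Coville \cite{AlCo} for the
nonlocal Fisher equation; see also \cite{NPR}.

\item[(5)] We do not study uniqueness or stability. When {\bf (H1)} fails, we do not decide whether
at least one front-like wave converges at $\infty$.
\end{itemize}
\end{rk}

Section 2 collects the lemmas common to both cases. Theorem \ref{thm1} is proved in section 3,
Theorem \ref{thm2} in section 4, and Theorem \ref{thm3} in section 5.

\section{Preliminary lemmas}

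In this section $r$ is any bounded continuous function. Put $\sigma=\sqrt\nu$. For bounded
continuous $u$, let $I_\pm(x;u)=\int_0^\infty e^{-\sigma s}u(x\pm s)\,ds$. The only bounded solution
$\Psi(\cdot;u)$ of $v''-\nu v+\mu u=0$ is given by
\begin{equation}\label{Psi}
\Psi=\frac{\mu}{2\sigma}(I_++I_-),\qquad \Psi_x=\frac\mu2(I_+-I_-).
\end{equation}
For $u\ge0$ it follows that
\begin{equation}\label{Psi-bounds}
0\le\Psi\le\frac\mu\nu\|u\|_\infty,\qquad |\Psi_x|\le\sigma\Psi,\qquad
|\Psi_x|\le\frac{\mu}{2\sigma}\|u\|_\infty .
\end{equation}
If $u_n$ is uniformly bounded and $u_n\to u$ locally uniformly, then
$\Psi(\cdot;u_n)\to\Psi(\cdot;u)$ in $C^2_{\rm loc}(\R)$.

We call $\phi$ a {\it profile for $r$} if it is positive, bounded, of class $C^2$, and solves
\eqref{wave} with $\psi=\Psi(\cdot;\phi)$. Profiles correspond exactly to forced waves. A profile
satisfies
\begin{equation}\label{AB}
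\phi''+A\phi'+B\phi=0,\qquad A=c-\chi\psi',\qquad B=r-\chi\nu\psi-(b-\chi\mu)\phi .
\end{equation}
By uniqueness for this linear equation, a nonnegative solution is positive or identically zero.
The reflection $(r(x),c,\phi(x))\mapsto(r(-x),-c,\phi(-x))$ preserves \eqref{wave} and
$\lambda_\infty$.

We use three standard facts (see \cite{BNV} and \cite[Chapters 2 and 3]{CaCo}). Let
$\mathcal L=\partial_{xx}+a_1\partial_x+a_0$ with $a_0,a_1\in C([-L,L])$, and let
$\lambda(\mathcal L)$ be the principal eigenvalue of $\mathcal Lz=\lambda z$, $z(\pm L)=0$.
\begin{itemize}
\item[(P1)] $\lambda(\mathcal L)$ is continuous in $(a_0,a_1)$ for the uniform norm.
\item[(P2)] If $z\in C^2([-L,L])$ satisfies $z>0$ and $\mathcal Lz\le\kappa z$ in $(-L,L)$, then
$\lambda(\mathcal L)\le\kappa$.
\item[(P3)] The problem $\mathcal LU=bU^2$, $U(\pm L)=0$, has a positive solution if and only if
$\lambda(\mathcal L)>0$, and this solution is unique.
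\end{itemize}

The first lemma replaces the bound $r^*/(b-\chi\mu)$.

\begin{lem}\label{bound}
For each $R\ge0$ there is $M(R)\ge0$, depending only on $R,\chi,b,\mu,\nu$, with $M(0)=0$ and with
the following property. Let $c\in\R$, let $0\le g\le u$ be bounded continuous functions on $\R$, and
let $v=\Psi(\cdot;g)$. If
\begin{equation}\label{sub}
u''+cu'-\chi(uv')'+u(R-bu)\ge0
\end{equation}
in the sense of distributions, then $u\le M(R)$.
\end{lem}

\begin{proof}
Since $u$ and $uv'$ are bounded, a cut-off argument allows us to convolve \eqref{sub} with any smooth
positive function which decays exponentially together with its first two derivatives.

First, we bound local averages of $u$. Let
\[
\ep=\sigma\min\Big\{1,\frac{b}{4\chi\mu}\Big\},\qquad \eta(x)=\sech(\ep x),\qquad m=\eta*u .
\]
Then $|\eta'|\le\ep\eta$, $\int\eta=\pi/\ep$, and
\[
m''+cm'+Rm\ge b\,\eta*u^2+\chi\,\eta'*(uv').
\]
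Fix $x$ and put $h(y)=\eta(x-y)^{1/2}$. Since $h(y)\le e^{\sigma|y-z|/2}h(z)$, formula \eqref{Psi}
and $0\le g\le u$ give $h|v'|\le\frac\mu2e^{-\sigma|\cdot|/2}*(hu)$. By Young's inequality,
$\|hv'\|_2\le\frac{2\mu}\sigma\|hu\|_2$. Therefore
\[
\chi|\eta'*(uv')|(x)\le\chi\ep\|hu\|_2\|hv'\|_2\le\frac b2(\eta*u^2)(x).
\]
Also $m^2\le\frac\pi\ep\,\eta*u^2$ by the Cauchy-Schwarz inequality. Hence
\[
m''+cm'+Rm\ge\frac{b\ep}{2\pi}m^2 .
\]
As $m$ is bounded, there are $x_n$ with $m(x_n)\to\sup m$, $m'(x_n)\to0$ and
$\limsup m''(x_n)\le0$. It follows that $m\le m_0:=2\pi R/(b\ep)$. If $R=0$, then $u\equiv0$.

Next, let $R>0$. Since $e^{-\sigma|x|}\le\eta(x)$, we have $|v'|\le\mu m_0/2$. The kernel
$G_t(x)=(4\pi t)^{-1/2}e^{-(x+ct)^2/(4t)}$ satisfies $\partial_tG_t=G_t''+cG_t'$ and
$\|G_t'\|_1=(\pi t)^{-1/2}$. By \eqref{sub},
\[
\partial_t(G_t*u)\ge\chi\,G_t'*(uv')-R\,G_t*u
\ge-\Big(\frac{\chi\mu m_0}{2\sqrt{\pi t}}+R\Big)\|u\|_\infty .
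\]
Define $t_0>0$ by $\chi\mu m_0\sqrt{t_0/\pi}+Rt_0=\frac12$. Integration over $(0,t_0)$ gives
$u\le G_{t_0}*u+\frac12\|u\|_\infty$. There is $C_0$, depending only on $t_0$ and $\ep$, such that
$G_{t_0}(x)\le C_0\eta(x+ct_0)$. Thus $\|u\|_\infty\le 2C_0m_0=:M(R)$.
\end{proof}

\begin{lem}\label{harnack}
Fix $c\in\R$ and $R>0$. The following hold, with constants that are uniform over all $r$ with
$|r|\le R$ and all profiles $\phi$ for $r$.
\begin{itemize}
\item[(1)] $\phi\le M(R)$, and $|\phi'|\le K\phi$ for some constant $K$.
\item[(2)] For each $\gamma>0$ there is $\delta>0$ such that $\phi(x)\le\delta$ implies
$\chi|\psi'(x)|\le\gamma$ and $\chi\nu\psi(x)+b\phi(x)\le\gamma$.
\item[(3)] Let $|r_n|\le R$, let $r_n\to r$ locally uniformly, and let $\phi_n$ be a profile for $r_n$.
Then a subsequence of $\phi_n$ converges in $C^2_{\rm loc}(\R)$ to $0$ or to a profile for $r$.
\end{itemize}
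\end{lem}

\begin{proof}
(1) The upper bound is Lemma \ref{bound}. Hence $A$ and $B$ in \eqref{AB} are uniformly bounded.
The function $q=\phi'/\phi$ solves
\begin{equation}\label{riccati}
-q'=q^2+Aq+B .
\end{equation}
Choose $K$ such that the right side is at least $q^2/2$ when $|q|\ge K$. If $q(x_0)>K$, then $q$
blows up at a finite point to the left of $x_0$. If $q(x_0)<-K$, it blows up to the right.
So $|q|\le K$.

(2) If $\phi(x)\le\delta$, then (1) gives
$\psi(x)\le\frac\mu{2\sigma}\int e^{-\sigma|y|}\min\{M(R),\delta e^{K|y|}\}\,dy$.
This tends to $0$ with $\delta$, and $|\psi'|\le\sigma\psi$.

(3) By (1) and \eqref{AB}, $\phi_n$ is bounded in $C^2(\R)$. A subsequence converges in
$C^1_{\rm loc}$, and then in $C^2_{\rm loc}$ by the equation. The limit is a bounded nonnegative
solution.
\end{proof}

\begin{lem}\label{nonvanish}
Let $\rho\in C([-L,L])$ satisfy $\lambda_L(\rho,c)>0$. Let $u_n\ge0$ be uniformly bounded
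continuous functions on $\R$ which are positive and $C^2$ on $[-L,L]$, and put
$v_n=\Psi(\cdot;u_n)$. If
\[
u_n''+cu_n'-\chi(u_nv_n')'+u_n(\rho-bu_n)\le0\quad\text{on }[-L,L],
\]
then $u_n$ does not converge to $0$ locally uniformly on $\R$.
\end{lem}

\begin{proof}
Let $\mathcal L_n=\partial_{xx}+(c-\chi v_n')\partial_x+\rho-\chi v_n''-bu_n$. By (P2),
$\lambda(\mathcal L_n)\le0$. If $u_n\to0$ locally uniformly, then $v_n\to0$ in $C^2([-L,L])$, and
(P1) gives $\lambda_L(\rho,c)\le0$, a contradiction.
\end{proof}

\begin{lem}\label{exist}
If $\lambda_\infty(r,c)>0$, then there is a profile for $r$.
\end{lem}

\begin{proof}
Put $R=\|r\|_\infty$ and $M=M(R)$. Fix $L_0$ with $\lambda_{L_0}(r,c)>0$, and let $L>L_0$. Set
\[
\mathcal E=\{g\in C([-L,L]):\ 0\le g\le M,\ g(\pm L)=0\},
\]
and extend functions vanishing at $\pm L$ by zero. For $g\in\mathcal E$ define
\[
\mathcal L_gU=U''+cU'-\chi\big(U\Psi_x(\cdot;g)\big)'+rU .
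\]
Let $U_g$ be the positive solution of $\mathcal L_gU=bU^2$, $U(\pm L)=0$, if
$\lambda(\mathcal L_g)>0$, and let $U_g=0$ otherwise. Since $-\Psi_{xx}(\cdot;g)\le\mu M$, the maximum
principle gives $bU_g\le R+\chi\mu M$. Hence $\{U_g\}$ is bounded in $C^2([-L,L])$.

We claim that $g\mapsto U_g$ is continuous. Let $g_n\to g$, and let $U$ be the limit of a subsequence
of $U_{g_n}$. Then $U\ge0$ solves the problem for $g$. By (P3), $U=U_g$ unless $U=0$ and
$\lambda(\mathcal L_g)>0$. In that case (P1) shows that $U_{g_n}>0$ for large $n$, and (P2) gives
$\lambda(\mathcal L_{g_n})\le b\|U_{g_n}\|_\infty\to0$ along the subsequence. This contradicts (P1),
and the claim follows.

Thus $g\mapsto\min\{U_g,M\}$ is a continuous compact self-map of $\mathcal E$, and it has a fixed
point $g$ by Schauder's theorem. If $U_g=0$, then $g=0$ and
$\lambda(\mathcal L_g)=\lambda_L(r,c)>0$, contrary to the definition of $U_g$. So $u_L:=U_g$ is
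positive in $(-L,L)$. Extending $u_L$ by zero adds the nonnegative measure
$U_g'(-L)\delta_{-L}-U_g'(L)\delta_L$ to its second derivative. Hence the extension satisfies
\eqref{sub} with $v=\Psi(\cdot;g)$, and $0\le g\le u_L$. Lemma \ref{bound} gives $u_L\le M$, so that
$g=u_L$.

Therefore $(u_L,\Psi(\cdot;u_L))$ solves \eqref{wave} on $(-L,L)$ and $0\le u_L\le M$. By interior
estimates, $u_L$ converges in $C^2_{\rm loc}$, along a sequence $L\to\infty$, to a bounded
nonnegative solution $\phi$ on $\R$. By Lemma \ref{nonvanish} on $[-L_0,L_0]$, $\phi\not\equiv0$.
\end{proof}

\begin{lem}\label{decay}
Suppose that $r(-\infty)$ exists and is negative. For every profile $\phi$ there are $C>0$ and
$\theta>\max\{0,-c\}$ such that $\phi(x)+|\phi'(x)|\le Ce^{\theta x}$ on $\R$. In particular,
$\phi(-\infty)=\psi(-\infty)=0$.
\end{lem}

\begin{proof}
If $x_n\to-\infty$, every subsequential limit of $\phi(\cdot+x_n)$ satisfies \eqref{sub} with $R=0$,
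and so vanishes. By Lemma \ref{harnack}(3), $\phi(-\infty)=0$. Hence $\psi,\psi'\to0$, $A\to c$ and
$B\to r(-\infty)$ at $-\infty$. Choose $\theta>\max\{0,-c\}$ with
$\theta^2+c\theta+r(-\infty)<0$, and then $x_0$ such that $B<0$ and $\theta^2+A\theta+B<0$ on
$(-\infty,x_0]$. The function $\phi-\phi(x_0)e^{\theta(x-x_0)}$ vanishes at $x_0$ and at $-\infty$,
and by \eqref{AB} it has no positive maximum in between. So it is nonpositive on $(-\infty,x_0]$.
Lemma \ref{harnack}(1) completes the proof.
\end{proof}

\begin{lem}\label{nonexist}
Suppose that $r(-\infty)<0<r^*$ and $c\le-2\sqrt{r^*}$. Then there is no profile for $r$.
\end{lem}

\begin{proof}
Let $\phi$ be a profile, and put $\zeta(x)=e^{cx/2}$. Since $c<0$, Lemmas \ref{harnack} and
\ref{decay} show that $\zeta\phi$ and $\zeta\phi'$ decay exponentially at both ends. Multiplying the
first equation of \eqref{wave} by $\zeta$ and integrating by parts, we obtain
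\begin{equation}\label{moment}
b\int\zeta\phi^2=\int\Big(r-\frac{c^2}4\Big)\zeta\phi+\chi\int\zeta'\phi\psi' .
\end{equation}
By \eqref{Psi}, Fubini's theorem and the convexity of $\zeta$,
\[
\int\zeta'\phi\psi'
=\frac\mu2\iint_{x<y}\big(\zeta'(x)-\zeta'(y)\big)e^{-\sigma(y-x)}\phi(x)\phi(y)\,dx\,dy\le0 .
\]
Since $r\le c^2/4$, the right side of \eqref{moment} is nonpositive, while the left side is positive.
\end{proof}

\section{Forced wave solutions in Case 1}

Here $r$ is as in Case 1. We prove three lemmas and then Theorem \ref{thm1}. The first lemma
says that, far inside the favorable region, a small profile must be decreasing.

\begin{lem}\label{decreasing}
Let $c>-c^*$ and $R\ge\|r\|_\infty$. There are $\delta>0$ and $X\in\R$ with the following property.
If $\tilde r$ is continuous, $r\le\tilde r\le R$, and $\phi$ is a profile for $\tilde r$, then
$\phi'(x)<0$ whenever $x\ge X$ and $\phi(x)\le\delta$.
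\end{lem}

\begin{proof}
Since $c>-c^*$, the polynomial $q^2+cq+r^*$ is positive on $[0,\infty)$. So there is $\gamma>0$ with
\[
q^2+(c-\gamma)q+r^*-2\gamma\ge\gamma(1+q^2)\qquad\forall\,q\ge0 .
\]
Take $\delta$ from Lemma \ref{harnack}(2). Choose $X_0$ with $r\ge r^*-\gamma$ on $[X_0,\infty)$, and
put $X=X_0+\pi/(2\gamma)$. By \eqref{riccati}, $q=\phi'/\phi$ satisfies
\begin{equation}\label{ric2}
q'\le-\gamma(1+q^2)\quad\text{at every $x\ge X_0$ where $\phi\le\delta$ and $q\ge0$.}
\end{equation}
Suppose that $x_1\ge X$, $\phi(x_1)\le\delta$ and $q(x_1)\ge0$. Let $x_2\in[X_0,x_1]$ be minimal such
that $q\ge0$ on $[x_2,x_1]$. On this interval $\phi\le\delta$, so \eqref{ric2} applies. In particular
$q'(x_2)<0$, so $q>0$ just to the left of $x_2$. This forces $x_2=X_0$. Integrating \eqref{ric2}
gives $\arctan q(X_0)\ge\gamma(x_1-X_0)\ge\pi/2$, which is impossible.
\end{proof}

The system in the next lemma is not cooperative, and nothing is assumed about the relative size of
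$\alpha$ and $\beta$.

\begin{lem}\label{linear}
Let $A,\alpha,\beta$ be bounded and uniformly continuous on $\R$, with $\alpha\ge0$ and
$\inf\beta>0$. Let $p,w\in C^2(\R)$ be bounded together with their first two derivatives, and
suppose that
\begin{equation}\label{lin}
p''+Ap'=\alpha p+\beta w,\qquad w''=\nu(w-p)\qquad\text{on }\R .
\end{equation}
Then $p\equiv w\equiv0$.
\end{lem}

\begin{proof}
Let $S=\sup|w'|$. If $S=0$, then $p=w$ is constant, and the first equation shows that this constant
is zero. Suppose that $S>0$.

Translate along a sequence on which $|w'|\to S$ and pass to a limit of the solution and of the
coefficients. This preserves the hypotheses, so we may assume that $|w'(0)|=S=\sup|w'|$. The
hypotheses are also preserved by $(p,w)\mapsto(-p,-w)$ and by $x\mapsto-x$. We may thus assume that
\[
w(0)\ge0,\qquad w'(0)=S .
\]
Now $w\in C^3$, and $w'$ is maximal at $0$. So $w''(0)=0$ and $w'''(0)\le0$, that is,
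\[
p(0)=w(0)\ge0,\qquad p'(0)\ge S>0 .
\]
Let $(0,\ell)$, $0<\ell\le\infty$, be the largest interval of this form on which $w>0$. By the first
equation, $p'\exp\int_0^xA$ is nondecreasing on $[0,\ell)$ as long as $p\ge0$. Hence $p>0$ and $p'>0$
on all of $(0,\ell)$.

Suppose that $\ell<\infty$. By the second equation, the function
\[
H=\frac{(w')^2}{2\nu}+pw-\frac{w^2}2
\]
satisfies $H'=p'w>0$ on $(0,\ell)$. Since $w(\ell)=0$, we get
\[
\frac{w'(\ell)^2}{2\nu}=H(\ell)>H(0)=\frac{S^2}{2\nu}+\frac{w(0)^2}2 ,
\]
which contradicts the definition of $S$.

Suppose that $\ell=\infty$. Then $p$ increases to a limit $p_\infty>0$, and
$w=\frac\sigma2e^{-\sigma|\cdot|}*p$ has the same limit. Integrating the first equation, we find
\[
p'(x)-p'(0)\ge\int_0^x\beta w-\|A\|_\infty\big(p(x)-p(0)\big)\to\infty\qquad(x\to\infty).
\]
This contradicts the boundedness of $p'$.
\end{proof}

\begin{lem}\label{liouville}
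Assume {\bf (H1)}. If $u$ is a profile for the constant function $r^*$ and $\inf u>0$, then
$u\equiv u^*$.
\end{lem}

\begin{proof}
Let $v=\Psi(\cdot;u)$, $p=u-u^*$, $w=\frac\nu\mu v-u^*$ and $q=u'/u$. Then
\begin{equation}\label{pw}
p''+(c-\chi v')p'=(b-\chi\mu)u\,p+\chi\mu u\,w,\qquad w''=\nu(w-p).
\end{equation}
By Lemma \ref{harnack} and \eqref{riccati}, the functions $p,p',q,w,w',w''$ are bounded and
Lipschitz. Every limit of translates of $u$ is a profile for $r^*$, and the only constant profile is
$u^*$.

(a) Let $\chi\mu\le b$. Lemma \ref{linear} applies to \eqref{pw} and gives $p\equiv0$.

\smallskip
For the other two cases we use the following consequences of $p=w-w''/\nu$:
\begin{align}
p^2+\frac4\nu(ww')'&=(2w-p)^2+\frac4\nu(w')^2,\label{id1}\\
(p')^2+\frac4\nu(w'w'')'&=(2w'-p')^2+\frac4\nu(w'')^2.\label{id2}
\end{align}

(b) Let $\chi\mu\le4b\sqrt{\nu/r^*}$. Consider the bounded function
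\[
E=(u'-\chi uv')\Big(1-\frac{u^*}u\Big)+c(u-u^*\ln u)+\frac{4b}\nu ww' .
\]
Using $(u'-\chi uv')'+cu'=bup$ and then \eqref{id1}, we compute
\begin{align*}
E'&=bp^2+u^*\Big(q^2-\frac{\chi\mu}\nu qw'\Big)+\frac{4b}\nu(ww')'\\
&=b(2w-p)^2+u^*\Big(q-\frac{\chi\mu}{2\nu}w'\Big)^2
+\frac{16b^2\nu-\chi^2\mu^2r^*}{4b\nu^2}(w')^2\ \ge0 .
\end{align*}
A profile for which $E'\equiv0$ equals $u^*$. Indeed, it has $p=2w$ and
$q=\frac{\chi\mu}{2\nu}w'=\frac{\chi\mu}{4\nu}u'$. So $\ln u-\frac{\chi\mu}{4\nu}u$ is constant, and
then so is $u$.

For the given $u$, the function $E'$ is integrable and Lipschitz, so it tends to $0$ at $\pm\infty$.
Hence every limit of $u(\cdot+x_n)$ with $|x_n|\to\infty$ equals $u^*$. It follows that
$(p,p',w,w')\to0$ at both ends and that $E(\infty)=E(-\infty)$. Thus $E'\equiv0$ and $u\equiv u^*$.

(c) Let $c>c_1$. Put $P=\frac12(u')^2+\frac12r^*u^2-\frac13bu^3$. Multiplying the equation for $u$ by
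$u'$ gives
\[
P'+c(u')^2=\chi v'(u')^2+\frac{\chi\mu}\nu uu'w''.
\]
Since $u\le M(r^*)$, we have $\chi|v'|\le c_1/2$ by \eqref{Psi-bounds}. By \eqref{id2},
\[
\frac{\chi\mu}\nu|uu'w''|\le\frac{c_1}\sigma|u'w''|
\le\frac{c_1}4\Big((u')^2+\frac4\nu(w'')^2\Big)
\le\frac{c_1}2(u')^2+\frac{c_1}\nu(w'w'')' .
\]
Therefore $(c-c_1)(u')^2\le F'$, where $F=\frac{c_1}\nu w'w''-P$ is bounded. So $u'\in L^2(\R)$ and
$u'(\pm\infty)=0$. As in (b), it follows that $(p,p',w,w')\to0$ at both ends. Hence
$F(\infty)=F(-\infty)$ and $u'\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) Nonexistence for $c\le-c^*$ is Lemma \ref{nonexist}. Let $c>-c^*$.

Lemma \ref{exist} does not apply to $r$ when $c\ge c^*$, so we add a very favorable patch and send it
to infinity. Put $\kappa=1+(c^2+\pi^2)/4$, so that $\lambda_1(\kappa,c)=1$. Choose a continuous
function $h\ge0$ with compact support such that $h\ge\kappa-r(-\infty)$ on $[-1,1]$. For $n\ge1$ let
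\[
r_n=r+h(\cdot-n),\qquad R=\|r\|_\infty+\|h\|_\infty .
\]
Then $r_n\ge\kappa$ on $[n-1,n+1]$, and so $\lambda_\infty(r_n,c)\ge1$. By Lemma \ref{exist} there is
a profile $\phi_n$ for $r_n$.

We have $\inf_n\phi_n(n)>0$. Otherwise Lemma \ref{harnack}(1) would give $\phi_n(\cdot+n)\to0$
locally uniformly along a subsequence, contrary to Lemma \ref{nonvanish} with $L=1$ and
$\rho\equiv\kappa$.

Take $\delta$ and $X$ from Lemma \ref{decreasing}, and put
$\delta_1=\min\{\delta,\inf_n\phi_n(n)\}$. We claim that
\begin{equation}\label{lower}
\phi_n\ge\delta_1\quad\text{on }[X,n]\qquad\forall\,n>X .
\end{equation}
Indeed, if $\phi_n(x_1)<\delta_1$ for some $x_1\in[X,n]$, then Lemma \ref{decreasing} shows that
$\phi_n$ decreases on all of $[x_1,\infty)$. This gives $\phi_n(n)<\delta_1$, which is false.

Since $r_n\to r$ locally uniformly, Lemma \ref{harnack}(3) and \eqref{lower} yield a profile $\phi$
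for $r$ with $\phi\ge\delta_1$ on $[X,\infty)$. By Lemma \ref{decay}, the corresponding wave is
front-like.

(2) Let $\phi$ be the profile of a front-like wave, and let $x_n\to\infty$. By Lemma
\ref{harnack}(3), a subsequence of $\phi(\cdot+x_n)$ converges to a profile for $r^*$ with positive
infimum. By Lemma \ref{liouville} the limit is $u^*$. Hence $\phi(\infty)=u^*$, and
$\psi(\infty)=v^*$ by \eqref{Psi}.
\end{proof}

\section{Forced wave solutions in Case 2}

The proof of Theorem \ref{thm2} needs one more lemma. For a positive bounded continuous function $u$
with $e^{cx}u^2\in L^1(\R)$, put $v=\Psi(\cdot;u)$ and
\begin{equation}\label{N}
N(u)=\Big(b-\frac{\chi\mu}2\Big)\int e^{cx}u^3+\frac\chi2\int e^{cx}u^2(\nu v-cv').
\end{equation}
Suppose also that $u\in C^1$ and that $u'/u$ is bounded. Then integration by parts gives
$\int e^{cx}u(uv')'=\frac12\int e^{cx}u^2(v''-cv')$. Since $v''=\nu v-\mu u$, we obtain
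\begin{equation}\label{N2}
N(u)=\int e^{cx}u\,\big(bu^2+\chi(uv')'\big).
\end{equation}

\begin{lem}\label{cubic}
If $c\ge0$ and {\bf (H2)} holds, then $N(u)>0$ for every positive bounded continuous $u$ with
$e^{cx}u^2\in L^1(\R)$.
\end{lem}

\begin{proof}
By \eqref{Psi}, $\nu v-cv'=\frac\mu2[(c+\sigma)I_--(c-\sigma)I_+]$. In the term containing $I_-$
we replace $x$ by $x+s$. This gives
\[
\frac\chi2\int e^{cx}u^2(\nu v-cv')
=\frac{\chi\mu}4\int_0^\infty\!\!\int_\R e^{-\sigma s}e^{cx}u(x)J(x,s)\,dx\,ds,
\]
where
\[
J(x,s)=(c+\sigma)e^{cs}u(x+s)^2-(c-\sigma)u(x)u(x+s).
\]
Minimizing over the value $u(x+s)\ge0$, we get
\[
J(x,s)\ge-\frac{(c-\sigma)_+^2}{4(c+\sigma)}e^{-cs}u(x)^2 .
\]
The inequality is strict on a set of positive measure, because $J(x,0)=2\sigma u(x)^2>0$.
Integrating in $s$, we conclude that
\[
N(u)>\Big(b-\frac{\chi\mu}2-\frac{\chi\mu}{16}\frac{(c-\sigma)_+^2}{(c+\sigma)^2}\Big)
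\int e^{cx}u^3\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\phi$ be a profile. By Lemma \ref{decay} and its reflection, $\phi$ and $\psi$ vanish at
$\pm\infty$, and $e^{cx}(\phi^2+(\phi')^2)$ decays exponentially at both ends.

(1) Existence is Lemma \ref{exist}. Nonexistence for $|c|\ge c^*$ follows from Lemma \ref{nonexist}
and its reflection.

(2) Let $\phi$ be a profile. By reflection we may assume that $c\ge0$. Multiply the first equation of
\eqref{wave} by $e^{cx}\phi$ and integrate. By \eqref{N2} and Lemma \ref{cubic},
\[
\int e^{cx}\big(r\phi^2-(\phi')^2\big)=N(\phi)>0 .
\]
On the other hand, the variational formula for $\lambda_L(r,c)$ gives
\[
\int e^{cx}\big(rz^2-(z')^2\big)\le\lambda_\infty(r,c)\int e^{cx}z^2
\]
for all $z\in C^1$ with compact support. By a cut-off argument this also holds for $z=\phi$. Hence
$\lambda_\infty(r,c)>0$. The converse is part (1).
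\end{proof}

\section{Sharpness of the hypotheses}

\subsection{A wave without a limit in Case 1}

We find small periodic solutions in the favorable region, and then use a small change of $r$ to steer
a wave onto one of them. The first step is an instance of the reversible Lyapunov center theorem
\cite{De}. The second uses the idea that oscillators can be steered by controls of one sign
\cite{SaYo}. We give direct proofs of both.

\begin{proof}[Proof of Theorem \ref{thm3}(1)]
Let $c=0$, and use the variables $y=(p,w)=(\phi-u^*,\frac\nu\mu\psi-u^*)$ and $Y=(y,y')\in\R^4$.
On an interval where $r=r^*-\rho(x)$, system \eqref{wave} becomes
\begin{equation}\label{ode}
p''=\frac{\chi\mu}\nu w'p'+(u^*+p)\big[(b-\chi\mu)p+\chi\mu w+\rho\big],\qquad w''=\nu(w-p).
\end{equation}
Its linearization at $Y=0$, $\rho=0$ is
\begin{equation}\label{ode-lin}
y''=Dy+u^*\rho\begin{pmatrix}1\\0\end{pmatrix},\qquad
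D=\begin{pmatrix}r^*-\chi\mu u^*&\chi\mu u^*\\-\nu&\nu\end{pmatrix}.
\end{equation}
We have $\det D=\nu r^*$, and the hypothesis says that $\operatorname{tr}D<-2\sqrt{\nu r^*}$. So $D$
has eigenvalues $-\omega_1^2,-\omega_2^2$ with $0<\omega_1<\omega_2$, and real eigenvectors
$e_1,e_2$.

\smallskip
{\it Step 1. For $\rho=0$, \eqref{ode} has arbitrarily small periodic solutions with $p$
nonconstant.} Let $y(x;s,a)$ be the solution with $y(0)=s(e_2+ae_1)$ and $y'(0)=0$. The map
$(s,a,\ell)\mapsto s^{-1}y'(\ell;s,a)$ extends smoothly to $s=0$, where it equals
\[
-\omega_2\sin(\omega_2\ell)e_2-a\omega_1\sin(\omega_1\ell)e_1 .
\]
This has a nondegenerate zero at $(a,\ell)=(0,\pi/\omega_2)$, since
$\sin(\pi\omega_1/\omega_2)\ne0$. By the implicit function theorem, for small $s\neq0$ there is a
nonzero solution of size $O(s)$ with $y'(0)=y'(\ell)=0$, where $\ell$ is close to $\pi/\omega_2$.
By reflection invariance it is even about $0$ and about $\ell$, hence periodic. If $p$ were constant,
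then $w=p$ and $(u^*+p)bp=0$, which is impossible for a small nonzero solution.

\smallskip
{\it Step 2. Let $T=2\pi/\omega_1+2\pi/\omega_2$. For small $\ep>0$ and any $\xi,\xi'\in\R^4$ with
$|\xi|,|\xi'|\le\ep^2$, there is a Lipschitz function $\rho\ge0$, supported in $[0,T]$, such that
\eqref{ode} has a solution with $Y(0)=\xi$ and $Y(T)=\xi'$. Both $\rho$ and $Y$ are $O(\ep)$ on
$[0,T]$.}

Let $\Lambda\rho$ be the value $Y(T)$ for the linear system \eqref{ode-lin} with $Y(0)=0$. The vector
$(1,0)$ is not an eigenvector of $D$, so $(1,0)=k_1e_1+k_2e_2$ with $k_1k_2\ne0$. Writing
$y=y_1e_1+y_2e_2$, we have
\[
y_j'(T)+i\omega_jy_j(T)=u^*k_j\int_0^Te^{i\omega_j(T-x)}\rho(x)\,dx,\qquad j=1,2 .
\]
The four functions $\cos\omega_jx$, $\sin\omega_jx$ are linearly independent on $(0,T)$. Hence there
are $\rho_1,\dots,\rho_4\in C_c^\infty(0,T)$ which $\Lambda$ maps to the standard basis of $\R^4$.
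Let $\rho_0$ be the convolution of the indicator functions of $[0,2\pi/\omega_1]$ and
$[0,2\pi/\omega_2]$. It is Lipschitz, supported in $[0,T]$ and positive in $(0,T)$, and
$\Lambda\rho_0=0$. So there is $\delta>0$ such that, for $a\in\R^4$ with $|a|\le\delta$,
\[
\rho^a:=\rho_0+\sum_{j=1}^4a_j\rho_j\ge0,\qquad \Lambda\rho^a=a .
\]
Let $Y^a$ solve \eqref{ode} with $\rho=\ep\rho^a$ and $Y^a(0)=\xi$. By smooth dependence on the data,
$Y^a=O(\ep)$ on $[0,T]$ and $Y^a(T)=\ep a+O(\ep^2)$, uniformly in $a$ and $\xi$. For small $\ep$, the
continuous map $a\mapsto a-\ep^{-1}(Y^a(T)-\xi')$ therefore sends the ball $|a|\le\delta$ into itself.
Brouwer's theorem gives a fixed point, which proves Step 2.

\smallskip
{\it Step 3.} Take any $r_0$ as in Case 1 with $r_0=r^*$ on $[0,\infty)$. By Theorem \ref{thm1} it has
a front-like wave. If its profile has no limit at $\infty$, we are done. Otherwise Lemma
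\ref{harnack}(3) shows that the limit is $u^*$ and that $Y(x)\to0$. Fix a small $\ep$, and choose
$x_0>0$ with $|Y(x_0)|\le\ep^2$. Apply Step 2 with $\xi=Y(x_0)$ and with $\xi'$ on a periodic orbit
from Step 1 which lies in $\{|Y|\le\ep^2\}$. For small $\ep$, the function $r=r_0-\rho(\cdot-x_0)$ is
as in Case 1.

Join the original wave on $(-\infty,x_0]$, the translated solution of Step 2 on $[x_0,x_0+T]$, and the
periodic solution on $[x_0+T,\infty)$. The result is a bounded $C^2$ solution of \eqref{wave} with
$\phi>0$, and hence $\psi=\Psi(\cdot;\phi)>0$. It is front-like, and $\phi$ has no limit at $\infty$.
\end{proof}

\subsection{A wave with negative principal eigenvalue in Case 2}

We use the following form of the Crandall-Rabinowitz theorem \cite[Theorem 1.7]{CrRa}. Let $X,Z$ be
Banach spaces, and let $\mathcal F:\R\times X\to Z$ be smooth with $\mathcal F(\tau,0)=0$. Suppose
that the kernel of $\mathcal F_u(0,0)$ is spanned by $z\neq0$, and that its range has codimension one
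and does not contain $\mathcal F_{\tau u}(0,0)z$. Then $\mathcal F$ has zeros $(\tau_s,u_s)$ for small
$s\neq0$, with $\tau_s\to0$ and $u_s/s\to z$ in $X$ as $s\to0$.

\begin{proof}[Proof of Theorem \ref{thm3}(2)]
For $k>|c|$ put
\[
z(x)=e^{-cx/2}\sech(kx),\qquad r_0(x)=\frac{c^2}4-k^2+2k^2\sech^2(kx).
\]
Then $r_0+\tau$ is as in Case 2 for small $|\tau|$, and $\mathcal L_0z=0$, where
$\mathcal L_0=\partial_{xx}+c\partial_x+r_0$. We have
\[
\int e^{cx}z^3\ge\int\sech^3(kx)\,dx=\frac\pi{2k},\qquad \int e^{cx}z^2=\frac2k .
\]
By \eqref{Psi},
$|\nu\Psi(\cdot;z)-c\Psi_x(\cdot;z)|\le\frac\mu2(\sigma+|c|)\|z\|_1=O(1/k)$ as $k\to\infty$.
Since $b<\chi\mu/2$, \eqref{N} gives $N(z)\le(b-\frac{\chi\mu}2)\frac\pi{2k}+O(k^{-2})$. Fix $k$ so
large that $N(z)<0$.

Define the smooth map $\mathcal F:\R\times H^2(\R)\to L^2(\R)$ by
\[
\mathcal F(\tau,u)=\mathcal L_0u+\tau u-\chi\big(u\Psi_x(\cdot;u)\big)'-bu^2 .
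\]
The operator $\mathcal L_0$ is a compact perturbation of the isomorphism
$\partial_{xx}+c\partial_x+r_0(\infty)$, so it is Fredholm of index zero. Its kernel is spanned by
$z$, because the second solution $z(x)\int_0^x\cosh^2(ky)\,dy$ is unbounded. Its range is therefore the
orthogonal complement of $e^{cx}z$, which does not contain $z$. We thus obtain zeros $(\tau_s,u_s)$ as
above. Pairing $\mathcal F(\tau_s,u_s)=0$ with $e^{cx}z$ and using \eqref{N2}, we find
\[
\lim_{s\to0}\frac{\tau_s}s=\frac{N(z)}{\int e^{cx}z^2}<0 .
\]
Take $s>0$ small and put $r=r_0+\tau_s$. By (P2) applied to $z$, $\lambda_\infty(r,c)\le\tau_s<0$.

It remains to show that $u_s>0$. This function is a $C^2$ solution of \eqref{AB} which vanishes at
$\pm\infty$. Choose $\ell$ with $r_0\le r_0(\infty)/2$ for $|x|\ge\ell$. Since $u_s/s\to z$ uniformly,
for small $s>0$ we have $u_s>0$ on $[-\ell,\ell]$ and $B<0$ outside this interval. So $u_s$ has no
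negative minimum. Hence $u_s\ge0$, and then $u_s>0$.
\end{proof}

\end{document}
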